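\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ec}{ec}
\DeclareMathOperator{\cd}{cd}

\begin{document}
\title{Tight bounds on Graver bases and depth parameters\\ of matrices with small circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bria\'nski, Kouteck\'y, Kr\'al', Pek\'arkov\'a and Schr\"oder proved that
if all circuits of a rational matrix have $\ell_1$-norm at most $k$,
then the $\ell_1$-norm of the elements of its Graver basis is bounded by a function of $k$.
Their argument yields the bound $2^{2^{O(k^2)}}$, while the known lower bounds are single-exponential.
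We show that the optimal bound is $2^{2^{\Theta(k)}}$.

The upper bound rests on a structural result valid for all matroids:
if no circuit has more than $k$ elements, then the contraction-depth is at most $4k$.
The previous bounds were quadratic.
In particular, every matrix as above is row-equivalent to a matrix with dual tree-depth at most $4k$ and small entries.
We also show that integer programs with such constraint matrices can be solved in time $2^{2^{O(k)}}$ times a polynomial,
and that this dependence on $k$ is optimal unless $\mathrm{FPT}=\mathrm{W}[1]$.
\end{abstract}

\section{Introduction}

Many parameterized algorithms for integer programming improve a feasible solution step by step
along elements of the Graver basis of the constraint matrix $A$.
Their running time is governed by two quantities:
the maximum $\ell_1$-norm $g_1(A)$ of an element of the Graver basis, and
the sparsity of $A$, measured for example by its dual tree-depth $\td_D(A)$, see~\cite{EHKKLO,KPW,KLO}.
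The first quantity depends only on the kernel of $A$.
The second can be lowered by row operations, and
Chan et al.~\cite{CCKKP} showed that its smallest attainable value is the contraction$^*$-depth of the column matroid of $A$.

The simplest elements of the Graver basis are the circuits, i.e., the primitive kernel vectors with minimal support.
Let $c_1(A)$ be their maximum $\ell_1$-norm.
How much larger than $c_1(A)$ can $g_1(A)$ be?
This question was first studied in the language of toric ideals, see Sturmfels~\cite{Stu}.
Tatakis and Thoma~\cite{TT} found graphs whose incidence matrices have $g_1$ exponential in $c_1$.
Rychlewicz~\cite{Ryc} proved an exponential upper bound for incidence matrices of graphs and
asked whether any bound holds for general matrices.
The existence of such a bound is one of the main results of Bria\'nski, Kouteck\'y, Kr\'al', Pek\'arkov\'a and Schr\"oder.
Below, $\ec$ denotes the entry complexity; all notions are defined in Section~\ref{sec:prelim}.

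\begin{theorem}[{\cite[Theorems 4, 5 and 13]{BKKPS}}]
\label{thm:old}
Every rational matrix $A$ with a non-trivial kernel is row-equivalent to a matrix $A'$ with
$\td_D(A')\le c_1(A)^2$ and $\ec(A')\le 2\lceil\log_2(c_1(A)+1)\rceil$, and
such a matrix can be found in polynomial time.
Consequently, $g_1(A)$ is bounded by a function of $c_1(A)$.
\end{theorem}

Let $f_1(k)$ be the maximum of $g_1(A)$ over all rational matrices $A$ with a non-trivial kernel and $c_1(A)\le k$.
Theorem~\ref{thm:old}, the bounds on Graver bases from~\cite{EHKKLO,KPW} and the examples from~\cite{TT} give
\[2^{\Omega(k)}\le f_1(k)\le 2^{2^{O(k^2)}},\]
and we are not aware of any improvement of either estimate.
In this paper, we improve both so that they match.

\subsection{Our contribution}

\subsubsection{Circuits and Graver bases}

Our main result determines $\log\log f_1(k)$ up to a constant factor.

\begin{theorem}
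\label{thm:main}
For every integer $k\ge 2$, it holds that
\[2^{2^{\lfloor k/18\rfloor}}\le f_1(k)\le 2^{2^{5k}}.\]
\end{theorem}

Thus the single-exponential bound for graphs does not extend to general matrices.
It fails already for matrices very close to incidence matrices:
our examples are incidence matrices of directed graphs with one row removed and some columns multiplied by three.
Their circuits have all entries between $-3$ and $3$, and yet a single entry of a Graver basis element is doubly exponential in $k$.

\subsubsection{Depth parameters}

The square in Theorem~\ref{thm:old} comes from matroid theory.
If all circuits of a matroid have at most $k$ elements,
then its contraction$^*$-depth is at most $k^2$ by a result of Kardo\v s et al.~\cite{KKLM}, and
its contraction-depth is at most $k(k+1)/2$ by a result of DeVos, Kwon and Oum~\cite{DKO}.
Whether the former bound can be improved was left open in~\cite[Section 7]{BKKPS}.
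For graphs, there is a linear bound of a similar kind:
Bria\'nski et al.~\cite{BJMMSS} proved that the tree-depth of a $2$-connected graph is at most the length of its longest cycle.
Their proof deletes vertices and uses the block tree, and it does not seem to transfer to matroids.
We prove a linear bound for all matroids, representable or not.

\begin{theorem}
\label{thm:cd}
Let $k$ be a positive integer and let $M$ be a matroid whose circuits have at most $k$ elements.
Then both the contraction-depth and the contraction$^*$-depth of $M$ are at most $4k$.
\end{theorem}

For contraction-depth, the constant $4$ cannot be replaced by a constant smaller than $2$.
We point out that Theorem~\ref{thm:cd} contradicts a concluding remark of~\cite{BKKPS},
which asserts that the quadratic bound on contraction-depth is optimal.
We discuss both points in Section~\ref{sec:concl},
where we also check directly that the example given in that remark has linear contraction-depth.

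For matrices, we obtain the following; the linear dependence of the tree-depth on $c_1(A)$ is optimal.

\begin{theorem}
\label{thm:tdD}
Every rational matrix $A$ with a non-trivial kernel is row-equivalent to a matrix $A'$ with
$\td_D(A')\le 4c_1(A)$ and $\ec(A')\le 2\lceil\log_2(c_1(A)+1)\rceil$.
\end{theorem}

Unlike in Theorem~\ref{thm:old}, we do not claim that $A'$ can be found in polynomial time.

\subsubsection{Integer programming}

It was shown in~\cite{BKKPS} that integer programming is fixed parameter tractable with respect to $c_1(A)$.
The two halves of Theorem~\ref{thm:main} lead to the optimal dependence on this parameter.

\begin{theorem}
\label{thm:IP}
Given an integer program $\min\{w^Tx : Ax=b,\ l\le x\le u,\ x\in\ZZ^n\}$ and an integer $k\ge c_1(A)$,
the program can be solved in time $2^{2^{O(k)}}$ times a polynomial in the size of the input.
Unless $\mathrm{FPT}=\mathrm{W}[1]$, its feasibility cannot be decided in time $2^{2^{k/19}}$ times such a polynomial.
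\end{theorem}

\section{Preliminaries}
\label{sec:prelim}

We write $Y+a$ and $Y-a$ for $Y\cup\{a\}$ and $Y\setminus\{a\}$, and $\sd$ for the symmetric difference.
We use the following observation twice.
If two partitions of a set have at least two parts each, then some two elements are separated by both.
Indeed, let $x,y$ be separated by the first partition but not by the second.
An element separated from them by the second partition is separated from $x$ or from $y$ by the first.

\subsection{Matroids}

Our terminology follows Oxley~\cite{Oxl}.
Let $M$ be a matroid with rank function $r$.
The \emph{nullity} of a set $Y$ is $\nu(Y)=|Y|-r(Y)$; a subscript indicates the matroid if it is not $M$.
Adding an element to a set increases its nullity by at most one, and
removing an element that lies in a circuit of the set decreases it by one.
A set of nullity one contains exactly one circuit.
For disjoint sets $Y$ and $Z$, we have $\nu(Y\cup Z)=\nu(Y)+\nu_{M/Y}(Z)$ and $\nu_{M/Y}(Z)\ge\nu(Z)$.
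Pairwise disjoint sets are \emph{skew} if the rank of their union is the sum of their ranks.
We will use two standard facts.
\begin{itemize}
\item[(M1)] Let $B$ be a basis of a set $Y$.
If $D$ is a circuit of $M/Y$, then $B\cup D$ contains exactly one circuit, and
every circuit contained in $Y\cup D$ that meets $D$ contains $D$.
Conversely, if $Z$ is disjoint from $Y$ and $B\cup Z$ contains exactly one circuit $Q$, then $Q\setminus B$ is a circuit of $M/Y$.
\item[(M2)] If $Y$ is a union of circuits and $\nu(Y)=2$,
then the complements in $Y$ of the circuits contained in $Y$ form a partition of $Y$.
Hence, if $D_1$ and $D_2$ are distinct circuits contained in a set $Z$ of nullity two and $a\in D_1\cap D_2$,
then $Z-a$ contains exactly one circuit $D_3$, and $D_1\sd D_2\subseteq D_3\subseteq D_1\cup D_2$.
\end{itemize}
The partition in (M2) is formed by the parallel classes of the dual of the restriction of $M$ to $Y$.

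\subsection{Matrices}

Let $A$ be a rational matrix, and let $M(A)$ be the matroid formed by its columns.
A \emph{circuit} of $A$ is a non-zero integral vector in the kernel of $A$ with coprime entries and inclusion-wise minimal support.
The supports of the circuits of $A$ are the circuits of $M(A)$, and so the latter have at most $c_1(A)$ elements.
We write $x\sqsubseteq y$ if $x_iy_i\ge 0$ and $|x_i|\le|y_i|$ for all $i$.
The \emph{Graver basis} of $A$ consists of the $\sqsubseteq$-minimal non-zero integral vectors in the kernel.
Every integral vector $x$ in the kernel is a sum of elements $y$ of the Graver basis with $y\sqsubseteq x$.
Circuits and the Graver basis are preserved by row operations.

The \emph{entry complexity} $\ec(A)$ is the maximum of $\lceil\log_2(|p|+1)\rceil+\lceil\log_2(|q|+1)\rceil$
over the entries $p/q$ of $A$ written in lowest terms.
The \emph{height} of a rooted forest is the maximum number of vertices on a root-to-leaf path.
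The \emph{dual tree-depth} $\td_D(A)$ is the minimum height of a rooted forest on the rows of $A$ such that
the support of every column is contained in a root-to-leaf path.
This is the tree-depth of the graph in which two rows are adjacent if some column is non-zero in both.

\subsection{Matroid depth parameters}

We work with the parameter $\delta(M)$ defined as follows.
\begin{itemize}
\item If $M$ has rank zero, then $\delta(M)=0$.
\item If $M$ is not connected, then $\delta(M)$ is the maximum of $\delta(K)$ over the components $K$ of $M$.
\item Otherwise, $\delta(M)=1+\min_{a\in M}\delta(M/a)$.
\end{itemize}
In the terminology of~\cite{BKKPS}, this is the minimum depth of a principal contraction$^*$-tree,
and so it is an upper bound on the contraction$^*$-depth.
The \emph{contraction-depth} $\cd(M)$ is defined by the same recursion,
except that the base case is $\cd(M)=1$ for single-element matroids.
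Induction gives $\cd(M)\le\delta(M)+1$.
For every set $Z$ of elements, it holds that
\begin{equation}
\label{eq:contract}
\delta(M)\le r(Z)+\delta(M/Z).
\end{equation}
This also follows by induction: if $M$ is not connected, treat each component separately, and
if $M$ is connected and $r(Z)>0$, contract an element of $Z$.

\section{Structural results}
\label{sec:struct}

In this section, we prove Theorem~\ref{thm:cd}.
As in the proof of the quadratic bound~\cite{DKO}, which relies on a lemma of Seymour (see~\cite{DOO}),
we start by contracting a largest circuit.
Each resulting component can be equipped with a root element $e$ so that the circuits through $e$ have at most about $k/2$ elements.
The main step is to get rid of all circuits with more than $k/2$ elements at the cost of $O(k)$ in depth.
To do so, we join $e$ to a family of such circuits by stems.
The stems turn out to form a tree, and
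an extremal choice makes this tree behave almost like a depth-first search tree of a graph.

\subsection{Contracting skew circuits}

The first lemma provides a connection between two skew sets.

\begin{lemma}
\label{lm:ear}
Let $U$ and $U'$ be skew sets in a matroid $N$, and suppose that some circuit meets both.
Then $N/(U\cup U')$ has a circuit that is independent in both $N/U$ and $N/U'$.
\end{lemma}

\begin{proof}
Choose a circuit $D$ meeting both sets such that $D\setminus(U\cup U')$ is minimal.
Since $U$ and $U'$ are skew, this difference is non-empty, and so it contains a circuit $P$ of $N/(U\cup U')$.
Suppose that $P$ is dependent in $N/U$.
Then $N$ has a circuit $D'$ with $P\subseteq D'\subseteq P\cup U$.
Fix $p\in P$ and $a\in D\cap U'$.
By the strong circuit elimination axiom, there is a circuit $D''$ with $a\in D''\subseteq(D\cup D')-p$.
The choice of $D$ implies that $D''$ avoids $U$.
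Hence $D''\subseteq D-p$, which is impossible.
The argument for $N/U'$ is symmetric.
\end{proof}

Let $C_t$, $t\in I$, be skew circuits of a matroid $M$, and let $H$ be their union.
Choose an element $z_t\in C_t$ for each $t\in I$, so that $B=H\setminus\{z_t:t\in I\}$ is a basis of $H$.
The \emph{lift} of a circuit $D$ of $M/H$ is the unique circuit $\widehat D$ of $M$ contained in $B\cup D$.
We say that $D$ \emph{touches} $C_t$ if $D$ is independent in $M/(H\setminus C_t)$.
Equivalently, $\widehat D$ meets $C_t$; so the latter property does not depend on the choice of the elements $z_t$.
If circuits not touched by $D$ are removed from the family,
then $D$ is a circuit of the new contraction and has the same lift.

Suppose that $D$ touches $C_t$.
In $M/(H\setminus C_t)$, the set $D\cup C_t$ is a union of circuits and has nullity two.
One part of the partition from (M2) is $D$, and the remaining parts form the \emph{partition of $C_t$ induced by $D$}.
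It has at least two parts, since $D$ is not a circuit of $M/(H\setminus C_t)$.
By (M1), the set $C_t\setminus\widehat D$ is the part containing $z_t$.
Choosing each $z_t$ in a smallest part yields the following.

\begin{lemma}
\label{lm:half}
For every circuit $D$ of $M/H$, there is a circuit of $M$ that contains $D$ and
at least half of the elements of each circuit $C_t$ touched by $D$.
\end{lemma}

We also need to keep track of the touched circuits during circuit elimination.

\begin{lemma}
\label{lm:elim}
Let $D_1$ and $D_2$ be distinct circuits of $M/H$ with $\nu_{M/H}(D_1\cup D_2)\le 2$.
\begin{itemize}
\item[(i)] If $a\in D_1\cap D_2$, then $M/H$ has a circuit $D_3$ with $D_1\sd D_2\subseteq D_3\subseteq(D_1\cup D_2)-a$.
\item[(ii)] If both $D_1$ and $D_2$ touch $C_s$, then $M/(H\setminus C_s)$ has a circuit $D_3$ with
$D_1\sd D_2\subseteq D_3\subseteq D_1\cup D_2\cup C_s$ such that
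$\nu_{M/(H\setminus C_s)}(Y\cup D_3)<\nu_{M/H}(Y)$ for every set $Y\supseteq D_1\cup D_2$ disjoint from $H$.
\end{itemize}
In both cases, $D_3$ touches each circuit $C_t$ touched by exactly one of $D_1$ and $D_2$, and
it touches no circuit $C_t$ touched by neither of them.
\end{lemma}

\begin{proof}
In case (ii), choose $z_s$ and $a$ to be elements of $C_s$ separated by both the partitions induced by $D_1$ and $D_2$.
In both cases, we then have $a\in\widehat D_1\cap\widehat D_2$, and the set $B\cup D_1\cup D_2$ has nullity two.
By (M2), the set $(B\cup D_1\cup D_2)-a$ contains exactly one circuit $Q$, and
$\widehat D_1\sd\widehat D_2\subseteq Q\subseteq\widehat D_1\cup\widehat D_2$.
Set $D_3=Q\setminus H$ in case (i) and $D_3=Q\setminus(H\setminus C_s)$ in case (ii).
By (M1), $D_3$ is a circuit of the respective contraction and $Q$ is its lift.
This gives the inclusions and the last assertion.
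The inequality in (ii) holds because $Y\cup D_3\cup(B\setminus C_s)\subseteq(Y\cup B)-a$ and
$a$ lies in the circuit $\widehat D_1\subseteq Y\cup B$.
\end{proof}

\subsection{Bouquets}
\label{subsec:bouquet}

Throughout this subsection, $M$ is a connected matroid with at least two elements, $e$ is an element of $M$, and
$L$ is a positive integer such that \emph{every circuit containing $e$ has at most $L+1$ elements}.
A circuit of $M$, or of a contraction of $M$, is \emph{long} if it has more than $L$ elements.
Lemma~\ref{lm:half} has the following immediate consequence.
\begin{itemize}
\item[$(\star)$] If $H$ is the union of a family of skew long circuits of $M$ and $e\notin H$,
then a circuit of $M/H$ containing $e$ touches at most one member of the family.
\end{itemize}
A \emph{bouquet} is a possibly empty family of pairs $(R_t,C_t)$, $t\in I$, with the following properties.
\begin{itemize}
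\item The sets $C_t$, called \emph{heads}, are skew long circuits of $M$ avoiding $e$. Their union is denoted by $H$.
\item Each set $R_t$, called a \emph{stem}, is a circuit of $M/H$ that contains $e$ and touches $C_t$.
\item The set $T=\{e\}\cup\bigcup_{t\in I}R_t$ has nullity at most $|I|$ in $M/H$.
\end{itemize}
We write $X=T\cup H$.
By $(\star)$, the stem $R_t$ touches no head other than $C_t$, and so $\widehat R_t\subseteq R_t\cup(C_t-z_t)$.
In particular, the restriction of $M$ to $X$ is connected.
For a typical example, let $M$ be graphic and $e=ab$,
let the heads be long cycles that pairwise meet in the vertex $b$ only, and
let each stem consist of $e$ and the path from $a$ to the head in a fixed tree.

A set $U\subseteq X$ is \emph{closed} if $U\cap H$ is a union of heads and $R_t\subseteq U$ whenever $C_t\subseteq U$.
For $a\in T$, let $I(a)=\{t\in I: a\in R_t\}$, and let $\LL=\{I(a):a\in T\}$.
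Note that $I(e)=I$.

\begin{lemma}
\label{lm:tree}
Every bouquet has the following properties.
\begin{itemize}
\item[(i)] The nullity of a closed set is twice the number of heads that it contains.
Hence $r(U)+r(U')=r(U\cup U')+r(U\cap U')$ for all closed sets $U$ and $U'$.
\item[(ii)] Any two members of $\LL$ are disjoint or nested, and $\{t\}\in\LL$ for every $t\in I$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Adding $C_t$ to a set that contains $R_t$ and avoids $C_t$ increases the nullity by at least two:
adding $C_t-z_t$ completes the circuit $\widehat R_t$, and adding $z_t$ completes $C_t$.
So a closed set with $j$ heads has nullity at least $2j$, and $X$ has nullity larger by at least $2(|I|-j)$.
As $\nu(X)=|I|+\nu_{M/H}(T)\le 2|I|$, the first assertion follows.
Unions and intersections of closed sets are closed, which gives the second.

(ii) For $J\subseteq I$, the set $Y_J=\bigcup_{t\in J}\bigl(R_t\cup(C_t-z_t)\bigr)$ has nullity $|J|$ by (i).
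Suppose that two members of $\LL$ are neither disjoint nor nested.
After renaming the indices, there are elements $a\in(R_1\cap R_2)\setminus R_3$ and $a'\in(R_2\cap R_3)\setminus R_1$.
By (M2), the unique circuit $Q$ in $Y_{\{1,2\}}-a$ contains $\widehat R_1\sd\widehat R_2$.
So $Q$ contains $a'$ and meets both $C_1$ and $C_2$.
By (M1), it is the lift of a circuit of $M/(C_1\cup C_2)$, and thus $e\notin Q$ by $(\star)$.
The set $Y_{\{1,2,3\}}-a$ has nullity two and contains $Q$ and $\widehat R_3$.
Hence the unique circuit in $Y_{\{1,2,3\}}-a-a'$ contains $Q\sd\widehat R_3$.
This circuit contains $e$, meets $C_1$ and $C_3$, and is the lift of a circuit of $M/(C_1\cup C_2\cup C_3)$, contrary to $(\star)$.

Finally, if the smallest member of $\LL$ containing $t$ contained another index $s$, then $R_t\subseteq R_s$.
This is impossible because $R_t$ and $R_s$ are circuits of $M/H$ that touch different heads.
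\end{proof}

If $I\ne\emptyset$, we view $\LL$ as a rooted tree with root $I$,
where the \emph{children} of $J\in\LL$ are the maximal members of $\LL$ properly contained in $J$.
For $J\in\LL$, define
\[S_J=\{a\in T: I(a)=J\}\qquad\text{and}\qquad R_J=\bigcup_{J'\in\LL,\ J'\supseteq J}S_{J'}.\]
The sets $S_J$ partition $T$, and $R_{\{t\}}=R_t$.
For each $t\in I$, fix an element $a_t\in S_{\{t\}}$, and let $T_0=T\setminus\{a_t:t\in I\}$.
Since $a_t$ lies in $R_t$ and in no other stem, $T_0$ is a basis of $T$ in $M/H$.

A bouquet is \emph{optimal} if it maximizes $\sum_{t\in I}(m+1)^{|R_t|}$, where $m$ is the number of elements of $M$.
Thus \emph{no bouquet arises from an optimal one by adding a pair $(R,C)$ and removing only pairs whose stems are smaller than $R$}.
We will construct better bouquets using the next lemma.

\begin{lemma}
\label{lm:exchange}
Let $C$ and $C_t$, $t\in I'$, be skew long circuits avoiding $e$, and let $H'$ be their union.
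For $t\in I'$, let $R_t$ be a circuit of $M/H'$ that contains $e$ and touches $C_t$.
Let $D$ be a circuit of $M/H'$ that avoids $e$ and touches $C$, and
suppose that $D\cup\bigcup_{t\in I'}R_t$ has nullity at most $|I'|+1$ in $M/H'$.
Finally, let $s\in I'$ be such that $\nu_{M/H'}(D\cup R_s)\le 2$ and $D$ meets $R_s$ or touches $C_s$.

Then there is a set $R\supseteq D\sd R_s$ such that the pair $(R,C)$ and the pairs $(R_t,C_t)$, $t\in I'$, form a bouquet,
where $(R_s,C_s)$ is omitted if $D\cap R_s=\emptyset$.
\end{lemma}

\begin{proof}
Let $R$ be obtained from $D$ and $R_s$ by Lemma~\ref{lm:elim}(i) if they meet, and by Lemma~\ref{lm:elim}(ii) otherwise.
Then $R$ contains $e$, and it touches $C$ because $R_s$ does not.
In the first case, the union of the stems has nullity at most $|I'|+1$ in $M/H'$.
In the second case, each $R_t$ with $t\ne s$ is a circuit of $M/(H'\setminus C_s)$ as it does not touch $C_s$, and
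the union of the stems has nullity at most $|I'|$ in this matroid by the inequality in Lemma~\ref{lm:elim}(ii).
\end{proof}

\begin{lemma}
\label{lm:nolong}
If a bouquet is optimal, then $M/X$ has no long circuit.
\end{lemma}

\begin{proof}
Suppose that $C$ is a long circuit of $M/X$.
If $C$ is independent in $M$, then some circuit of $M$ in $X\cup C$ contains $C$ and meets $X$,
and so the restriction of $M$ to $X\cup C$ is connected.
Hence it has a circuit that contains $e$ and meets $C$.
By (M1), this circuit contains $C+e$, which has more than $L+1$ elements, a contradiction.

So $C$ is a circuit of $M$ and is skew to $X$.
Let $H'=H\cup C$.
The matroids $M/H$ and $M/H'$ have the same restriction to $T$, and the stems keep their lifts.
By Lemma~\ref{lm:ear}, there is a circuit $P$ of $M/(X\cup C)$ that is independent in both $M/X$ and $M/C$.
The set $T\cup P$ has nullity $|I|+1$ in $M/H'$.
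Let $D\supseteq P$ be the unique circuit of $M/H'$ in $T_0\cup P$.
It touches $C$, as otherwise $P$ would be dependent in $M/X$.

If $e\in D$, then adding $(D,C)$ gives a better bouquet.
So $e\notin D$.
There is $s\in I$ such that $D$ meets $R_s$ or touches $C_s$,
since otherwise $D=P$ and $\widehat D\subseteq P\cup C$, making $P$ dependent in $M/C$.
As $D\cup R_s\subseteq(T_0\cup P)+a_s$, Lemma~\ref{lm:exchange} applies with $I'=I$.
Either no pair is omitted, or $(R_s,C_s)$ is omitted and the new stem properly contains $R_s$.
Both outcomes contradict optimality.
\end{proof}

The next lemma is the core of the proof.
It says that every circuit of $M/X$ is attached to a single stem and its head, up to one exceptional configuration.

\begin{lemma}
\label{lm:normal}
Consider an optimal bouquet with $I\ne\emptyset$.
For every circuit $P$ of $M/X$, one of the following holds.
\begin{itemize}
\item[(i)] There is $t\in I$ such that $P$ is dependent in $M/(R_t\cup C_t)$.
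\item[(ii)] Some member of $\LL$ has exactly two children $J_1$ and $J_2$, and $P$ is dependent in $M/(R_{J_1}\cup R_{J_2})$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $D\supseteq P$ be the unique circuit of $M/H$ in $T_0\cup P$.
Call $J\in\LL$ \emph{active} if $D$ meets $S_J$, or if $J=\{t\}$ and $D$ touches $C_t$.
If no two active sets are disjoint, then all of them contain a common index $t$.
In this case $\widehat D\subseteq P\cup R_t\cup C_t$, and (i) holds.
Otherwise, choose disjoint inclusion-wise minimal active sets $J_1$ and $J_2$.
For $i=1,2$, choose $t_i\in J_i$ with $|R_{t_i}|$ as large as possible.

\emph{We first modify $D$ so that it touches both $C_{t_1}$ and $C_{t_2}$.}
If $D$ touches $C_{t_i}$, then $J_i=\{t_i\}$ by minimality, and we set $b_i=a_{t_i}$.
Otherwise, we choose $b_i\in D\cap S_{J_i}$.
Let
\[Y=P\cup\bigl(T\setminus(\{b_1,b_2\}\cup\{a_t:t\ne t_1,t_2\})\bigr).\]
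Each of the $|I|$ elements removed from $T$ lies in a stem that avoids the elements removed before it,
provided that $b_1$ and $b_2$ are removed last.
Hence $\nu_{M/H}(Y)\le 1$.
Note also that $R_{t_i}\subseteq Y+b_i$ for $i=1,2$, and that $R_t\subseteq Y+a_t$ for $t\notin J_1\cup J_2$.

Starting with $D$, do the following for $i=1$ and then for $i=2$:
if $D$ does not touch $C_{t_i}$, apply Lemma~\ref{lm:elim}(i) to the current circuit, the stem $R_{t_i}$ and the element $b_i$.
The lemma applies since the two circuits lie in $(T_0\cup P)+a_{t_1}$ for $i=1$ and in $Y+b_2$ for $i=2$.
We obtain a circuit $D^*$ of $M/H$ with $P\subseteq D^*\subseteq Y$ that touches both $C_{t_1}$ and $C_{t_2}$.
In particular, $e\notin D^*$ by $(\star)$.
Moreover, $D$ and $D^*$ agree outside $R_{t_1}\cup R_{t_2}$, and they touch the same heads apart from $C_{t_1}$ and $C_{t_2}$.

\emph{We next locate $D$ and $D^*$.}
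Let $t\notin J_1\cup J_2$.
If $D^*$ met $R_t$ or touched $C_t$,
then Lemma~\ref{lm:elim} applied to $D^*$ and $R_t$ would give a circuit that contains $e$ and touches $C_{t_1}$ and $C_{t_2}$,
contrary to $(\star)$.
So if $D^*$ meets $S_J$, then $J\subseteq J_1\cup J_2$.
By Lemma~\ref{lm:tree}(ii), this means that $J=J_1\cup J_2$, or $J=J_i$, or $J\subsetneq J_i$ for some $i$.
In the first two cases, $S_J\subseteq R_{t_1}\cup R_{t_2}$.
In the last case, $J$ is not active, and so $D$ avoids $S_J$.
Similarly, $D$ touches no head $C_t$ with $t\in J_i-t_i$.
We conclude that
\[D^*\subseteq P\cup R_{t_1}\cup R_{t_2},\qquad D\subseteq P\cup R_{J_1}\cup R_{J_2},\]
and that neither of the two circuits touches a head other than $C_{t_1}$ and $C_{t_2}$.

\emph{Suppose that $D^*$ avoids $R_{t_1}\cap R_{t_2}$.}
By symmetry, assume that $|R_{t_1}\setminus D^*|\ge|R_{t_2}\setminus D^*|$.
Let $I'=I\setminus J_2$, and let $H'$ be the union of $C_{t_2}$ and the heads indexed by $I'$.
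The set $D^*$ and the stems indexed by $I'$ are circuits of $M/H'$.
Their union is contained in $Y\cup\{b_1\}\cup\{a_t:t\in I'-t_1\}$,
so it has nullity at most $|I'|+1$ in $M/H$, and thus also in $M/H'$.
Likewise, $D^*\cup R_{t_1}\subseteq Y+b_1$ has nullity at most two.
Apply Lemma~\ref{lm:exchange} to $D^*$ with $C=C_{t_2}$ and $s=t_1$.
The new stem $R$ contains the disjoint sets $P$, $D^*\cap R_{t_2}$ and $R_{t_1}\setminus D^*$.
Therefore $|R|>|R_{t_2}|\ge|R_t|$ for every $t\in J_2$.
If the pair indexed by $t_1$ is omitted, then $R$ also properly contains $R_{t_1}$.
This contradicts the optimality of the bouquet.

\emph{Hence $D^*$ meets $R_{t_1}\cap R_{t_2}$.}
It follows that $J_1\cup J_2\in\LL$, and $J_1$ and $J_2$ are the only children of this set.
For $\{i,j\}=\{1,2\}$, consider the closed set $U_i=R_{J_i}\cup R_{t_j}\cup C_{t_j}$.
We claim that $P$ is dependent in $M/U_i$.
If $D$ does not touch $C_{t_i}$, this holds because $\widehat D\subseteq P\cup U_i$.
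Otherwise, $R_{J_i}=R_{t_i}$, and we apply Lemma~\ref{lm:elim}(i) to $D^*$ and $R_{t_i}$.
The resulting circuit contains $P+e$ and touches $C_{t_j}$.
By $(\star)$, it touches no other head, so its lift is contained in $P\cup U_i$.
This proves the claim.

Since $P$ is a circuit of $M/X$, we have $r(P\cup U_1\cup U_2)\ge r(U_1\cup U_2)+|P|-1$.
Submodularity, the claim and Lemma~\ref{lm:tree}(i) now give
\[r(P\cup(U_1\cap U_2))\le r(U_1)+r(U_2)-r(U_1\cup U_2)+|P|-1=r(U_1\cap U_2)+|P|-1.\]
As $U_1\cap U_2=R_{J_1}\cup R_{J_2}$, the conclusion (ii) holds.
\end{proof}

We now turn an optimal bouquet into a sequence of contractions.

\begin{lemma}
\label{lm:rooted}
If a bouquet is optimal, then $\delta(M/e)\le\delta(M/X)+2L$.
\end{lemma}

\begin{proof}
If $I=\emptyset$, then $X=\{e\}$ and there is nothing to prove.
Otherwise, define a rooted tree $F$ whose nodes are the sets $S_J$, $J\in\LL$, and the heads; these sets partition $X$.
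The root is $S_I$, and the parent of $C_t$ is $S_{\{t\}}$.
If $J'$ is a child of $J$ in $\LL$, then the parent of $S_{J'}$ is $S_J$, with one exception:
if $J$ has exactly two children, we name them $J_1$ and $J_2$ so that $|S_{J_1}|\le|S_{J_2}|$, and
we make $S_{J_1}$ the parent of $S_{J_2}$.
The leaves of $F$ are the heads.
For a node $v$, let $Z_v$ be the union of the nodes on the path from the root to $v$, including $v$.
Write $W_t$ for $Z_{C_t}$.

The set $W_t$ contains $R_t\cup C_t$.
Every other node on the path to $C_t$ is a set $S_{J_1}$ as above,
followed immediately by a set $S_{J_2}\subseteq R_t$ that is at least as large.
So $|W_t|\le 2|R_t|+|C_t|$.
Lemma~\ref{lm:half} gives $|R_t|+|C_t|/2\le L+1$, and $\nu(W_t)=2$ by Lemma~\ref{lm:tree}(i).
Hence $r(W_t)\le 2L$, and thus $r(Z_v)\le 2L$ for every node $v$.
By Lemma~\ref{lm:normal}, every circuit of $M/X$ is dependent in $M/W_t$ for some $t\in I$;
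in the exceptional case, take $t\in J_2$.

Let $w$ be a child of a node $v$ in $F$.
Let $U$ be the union of $w$ and its descendants, and let $U'=X\setminus(Z_v\cup U)$.
Every set $W_t$ is contained in $Z_v\cup U$ or in $Z_v\cup U'$.
It follows that these two sets are closed, so $U$ and $U'$ are skew in $M/Z_v$ by Lemma~\ref{lm:tree}(i).
It also follows that no circuit of $M/X$ is independent in both $M/(Z_v\cup U)$ and $M/(Z_v\cup U')$.
By Lemma~\ref{lm:ear} applied to $M/Z_v$, \emph{no component of $M/Z_v$ meets both $U$ and $U'$}.

We prove the following by induction from the leaves to the root:
if $K$ is a component of $M/Z_v$ and $K\cap X$ is contained in the union of the proper descendants of $v$, then
\[\delta(K)\le\delta(M/X)+2L-r(Z_v).\]
If $K$ avoids $X$, then $K$ is a component of $M/X$ and the inequality holds.
Otherwise, by the previous paragraph,
there is a child $w$ of $v$ such that $K\cap X$ is contained in the union of $w$ and its descendants.
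The set $K\cap w$ has rank at most $r(Z_w)-r(Z_v)$ in $K$.
The components of $K/(K\cap w)$ are components of $M/Z_w$ to which the induction hypothesis applies.
The inequality thus follows from~\eqref{eq:contract}.

For the root, we obtain $\delta(M/S_I)\le\delta(M/X)+2L-r(S_I)$.
Since $e\in S_I$, another application of~\eqref{eq:contract} finishes the proof.
\end{proof}

\subsection{Contraction-depth}

\begin{proof}[Proof of Theorem~\ref{thm:cd}]
We prove by induction on $k$ that
\begin{equation}
\label{eq:delta}
\delta(M)\le 4k-3
\end{equation}
whenever all circuits of $M$ have at most $k$ elements; this implies the theorem.
If $k=1$, then every component has a single element and $\delta(M)\le 1$.
Let $k\ge 2$.
We can assume that $M$ is connected and has a circuit $C$ with exactly $k$ elements.
Set $L=\lfloor k/2\rfloor$, and let $K$ be a component of $M/C$.

Some circuit $P$ of $K$ is independent in $M$.
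Indeed, otherwise $K$ would be skew to $C$, and so to all the remaining elements of $M$, contrary to connectivity.
Thus $P$ touches $C$.
Choose $z\in C$, and let $e\in C-z$ be an element of the circuit of $M$ contained in $P\cup(C-z)$.
Let $N$ be the restriction of $M/(C-z-e)$ to $K+e$.
Then $N/e=K$ and $P+e$ is a circuit of $N$, and so $N$ is connected.

If $P'+e$ is a circuit of $N$ containing $e$, then $P'$ is a circuit of $M/C$ that is independent in $M$.
Lemma~\ref{lm:half} gives $|P'|+k/2\le k$, i.e., $|P'|\le L$.
So the results of Subsection~\ref{subsec:bouquet} apply to $N$, $e$ and $L$.
Consider an optimal bouquet in $N$.
By Lemma~\ref{lm:nolong} and the induction hypothesis, $\delta(N/X)\le 4L-3$.
By Lemma~\ref{lm:rooted}, $\delta(K)=\delta(N/e)\le 6L-3$.
As $K$ was arbitrary, \eqref{eq:contract} yields $\delta(M)\le(k-1)+(6L-3)\le 4k-3$.
\end{proof}

\section{Dual tree-depth and Graver bases}
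\label{sec:graver}

\subsection{Upper bounds}

The passage from matroids to matrices is the same as in~\cite[Theorem 13]{BKKPS}.

\begin{proof}[Proof of Theorem~\ref{thm:tdD}]
Every matroid $M$ has a basis $B$ and a rooted forest on $B$ of height at most $\delta(M)$ such that
each non-loop element is spanned by the vertices of a root-to-leaf path.
This follows from the definition of $\delta$:
take the union of the forests for the components, and in the connected case place the contracted element $a$ above the forest for $M/a$.

Let $k=c_1(A)$.
By~\eqref{eq:delta}, such a forest for $M(A)$ has height at most $4k$.
Use row operations to turn the columns of $B$ into distinct unit vectors, and let $A'$ be the resulting matrix.
Identify each element of $B$ with the row in which it is non-zero, and add the zero rows to the forest as isolated vertices.
The support of every column lies on a root-to-leaf path, so $\td_D(A')\le 4k$.
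For a column $j\notin B$, let $x$ be a circuit of $A$ with support contained in $B+j$.
The non-zero entries of this column are of the form $-x_i/x_j$.
So all numerators and denominators in $A'$ have absolute value at most $k$.
\end{proof}

The linear dependence cannot be avoided.
Let $A$ be the incidence matrix of an orientation of the complete graph $K_k$, $k\ge 3$, so that $c_1(A)=k$.
A row-equivalent matrix has at least $k-1$ non-zero rows.
The support of each consists of the edges joining different parts of a partition of the vertices into at least two parts.
By the observation at the beginning of Section~\ref{sec:prelim}, any two of these supports intersect.
Hence the dual tree-depth is at least $k-1$.

The next bound is known up to the constant in the base~\cite{EHKKLO,KPW}; we include the short proof.

\begin{lemma}
\label{lm:graver}
Let $\Delta\ge 1$ and let $A$ be an integral matrix with entries of absolute value at most $\Delta$ and with $\td_D(A)\le d$.
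Then every element of the Graver basis of $A$ has $\ell_1$-norm at most $(2\Delta)^{2^d-1}$.
\end{lemma}

\begin{proof}
We use induction on $d$; for $d=0$, the matrix has no rows and the bound is trivial.
An element of the Graver basis of a block-diagonal matrix is supported in a single block,
so we can assume that the forest on the rows is a tree.
Let $a$ be the row at its root, and let $\gamma=(2\Delta)^{2^{d-1}-1}$.
By induction, an element $x$ of the Graver basis is a sum of integral vectors $y_1,\ldots,y_N\sqsubseteq x$
of norm at most $\gamma$ that are orthogonal to all the other rows.
The integers $ay_1,\ldots,ay_N$ have absolute value at most $\Delta\gamma$ and sum to zero,
and no non-empty proper subsequence sums to zero.
If $N>1$, order them so that a positive term is added exactly when the current sum is non-positive.
The $N$ partial sums are then distinct and lie in $(-\Delta\gamma,\Delta\gamma]$.
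So $N\le 2\Delta\gamma$ and $\|x\|_1\le 2\Delta\gamma^2=(2\Delta)^{2^d-1}$.
\end{proof}

\subsection{Lower bound}

A \emph{network} is a directed multigraph with a special vertex $\infty$ in which every arc has a \emph{multiplier} $\mu\in\{1,3\}$.
Its matrix has a row for each vertex other than $\infty$ and a column for each arc.
The column of an arc from $u$ to $v$ has $-\mu$ in the row $u$, $\mu$ in the row $v$, and zeros elsewhere.
If $A$ is this matrix, we call $(Ax)_v$ the \emph{excess} of a vector $x$ at $v$.
Paths and cycles of a network are those of the underlying undirected multigraph.
The circuits of $A$ correspond to the cycles, and a cycle supports a kernel vector with entries $\pm3/\mu$.
So the entries of the circuits lie between $-3$ and $3$, and
\begin{equation}
\label{eq:network}
c_1(A)\le 3(\ell+2),
\end{equation}
where $\ell$ is the maximum number of edges of a path avoiding $\infty$.

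Like the examples of Tatakis and Thoma~\cite{TT}, our networks are tree-like and propagate a divisibility constraint from the leaves.
The difference is that each level roughly squares the modulus while making paths longer only by a constant.
Let $q_0=3$ and $q_{n+1}=q_n(q_n-1)$.
Since $q_{n+1}-1\ge(q_n-1)^2$, we have $q_n>2^{2^n}$.

We define networks $\Gamma_n$, each with a \emph{root} $\rho$.
To \emph{attach} a rooted network at a vertex $v$ means to add a new copy of it,
identify its root with $v$, and identify the two vertices $\infty$.
The network $\Gamma_0$ is a single arc from $\infty$ to $\rho$ with multiplier $3$.
To construct $\Gamma_{n+1}$, let $q=q_n$ and take new vertices $\rho,h,v_1,\ldots,v_q$.
For every $j$, add one arc from $v_j$ to $h$ and $q-1$ parallel arcs from $v_j$ to $\rho$, all with multiplier $1$.
Then attach $\Gamma_n$ at each vertex $v_j$, and attach $\Gamma_n$ with all arcs reversed at $h$.

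\begin{lemma}
\label{lm:gadget}
The network $\Gamma_n$ has the following properties.
\begin{itemize}
\item[(i)] A zero-one vector has zero excess at all vertices other than $\rho$ and $\infty$
if and only if it is the zero vector or the all-one vector. The latter has excess $q_n$ at $\rho$.
\item[(ii)] A path that avoids $\infty$ has at most $\max\{6n-2,0\}$ edges, and at most $3n$ edges if it starts at $\rho$.
\item[(iii)] There are at most $q_n^2$ arcs.
\end{itemize}
\end{lemma}

\begin{proof}
All three properties hold for $\Gamma_0$.
Assume that they hold for $\Gamma_n$, and let $q=q_n$.

(i) Consider a zero-one vector on $\Gamma_{n+1}$ with zero excess at all vertices other than $\rho$ and $\infty$.
By induction, it is constant on each attached copy.
The copy at $v_j$ contributes $0$ or $q$ to the excess at $v_j$.
As exactly $q$ new arcs leave $v_j$, all of them have the same value as this copy.
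Similarly, the $q$ new arcs entering $h$ have the same value as the copy attached at $h$.
So the vector is constant.
Conversely, the all-one vector has zero excess at these vertices, and it has excess $q(q-1)$ at $\rho$.

(ii) The new arcs form $K_{2,q}$ with parallel edges.
A path in this graph has at most four edges, and at most three if it starts at $\rho$.
After deleting $\infty$, each attached copy meets the rest of the network only in its root.
So a path lies in a single copy, or it has at most $3n+4+3n$ edges; a path starting at $\rho$ has at most $3+3n$ edges.

(iii) The network $\Gamma_1$ has $13\le q_1^2$ arcs.
For $n\ge 1$, we have $q\ge 6$, and $\Gamma_{n+1}$ has at most $(q+1)q^2+q^2\le q^2(q-1)^2$ arcs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c_1(A)\le k$ and let $A'$ be the matrix from the proof of Theorem~\ref{thm:tdD}.
The matrix $k!\,A'$ is integral and its entries have absolute value at most $\Delta=k\cdot k!$.
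Since $2\Delta\le 2^{2^k}$, Lemma~\ref{lm:graver} gives $g_1(A)\le(2\Delta)^{2^{4k}}\le 2^{2^{5k}}$.

For the lower bound, let $n=\lfloor k/18\rfloor$.
If $n=0$, the matrix $(1\ \ {-1})$ suffices.
Otherwise, add an arc from $\rho$ to $\infty$ with multiplier $1$ to $\Gamma_n$, and let $A$ be the matrix of the resulting network.
By~\eqref{eq:network} and Lemma~\ref{lm:gadget}(ii), $c_1(A)\le 18n\le k$.
Let $x$ be equal to $1$ on the arcs of $\Gamma_n$ and to $q_n$ on the new arc.
By Lemma~\ref{lm:gadget}(i), $x$ lies in the kernel of $A$, and the only integral kernel vectors $y\sqsubseteq x$ are $0$ and $x$.
So $x$ belongs to the Graver basis, and $\|x\|_1\ge\|x\|_\infty=q_n>2^{2^n}$.
\end{proof}

\section{Computational complexity of integer programming}
\label{sec:IP}

The algorithm in Theorem~\ref{thm:IP} is the augmentation algorithm of Kouteck\'y, Levin and Onn~\cite{KLO},
run with the new bound on the Graver basis.
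We use their Theorem~1, together with their construction of step lengths, in the following form.
Let $A$ be integral and let $\gamma\ge g_1(A)$ be given.
Then an integer program with constraint matrix $A$ reduces to the following task,
with the number of calls and the running time bounded by $\gamma$ times a polynomial.
Given bounds, an objective $w$, a feasible point $x$ and a positive integer $\lambda$,
find an integral vector $y\in\ker A$ such that $x+\lambda y$ satisfies the bounds and
$w^Ty\le w^Tg$ for all elements $g$ of the Graver basis for which $x+\lambda g$ satisfies the bounds.

\begin{proof}[Proof of Theorem~\ref{thm:IP}]
We start with the algorithm.
The case of a trivial kernel is solved by Gaussian elimination.
Otherwise, apply Theorem~\ref{thm:old}; its proof also produces a rooted forest of height at most $k^2$ on the rows.
Perform the same row operations on $b$ and clear the denominators of the matrix.
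If $b$ is then not integral, the program is infeasible.
So we can assume that the program is integral and that the entries of $A$ have absolute value at most $\Delta=2^{k^{O(1)}}$.
By Theorem~\ref{thm:main}, we can take $\gamma=2^{2^{5k}}$.

The task above is solved by standard dynamic programming.
Assign each column to a root-to-leaf path containing its support, and order the columns $A_1,\ldots,A_n$ by a depth-first traversal of the leaves.
If $y\in\ker A$ and $\|y\|_1\le\gamma$,
then $y_1A_1+\cdots+y_jA_j$ vanishes outside the path assigned to $A_j$ and has entries of absolute value at most $\Delta\gamma$.
Hence it suffices to keep $(2\Delta\gamma+1)^{k^2}=2^{2^{O(k)}}$ partial sums for each $j$,
with $2\gamma+1$ choices for the next entry.

For the lower bound, we reduce from unary bin packing,
which is $\mathrm{W}[1]$-hard when parameterized by the number of bins~\cite{JKMS}.
We are given $m$ bins of capacity $\beta$ and items with positive integer sizes $s_i$ written in unary.
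Let $s$ be the largest size, and let $n$ now denote the least positive integer with $q_n>s$.
Then $q_n\le\max\{6,s^2\}$ and $2^n\le 2+2\log_2 s$.

Construct a network with a vertex for each item $i$, a vertex for each bin $j$, and a vertex $v_{ij}$ for each pair.
Attach $\Gamma_n$ at each $v_{ij}$, with the upper bound $1$ on all its arcs.
Add arcs from $v_{ij}$ to the item $i$, to the bin $j$ and to $\infty$, with upper bounds $1$, $s_i$ and $q_n-s_i-1$, respectively.
Add an arc from each bin to $\infty$ with upper bound $\beta$.
The added arcs have multiplier $1$, and all lower bounds are zero.
We require excess $1$ at each item and excess $0$ at all other vertices different from $\infty$.
By Lemma~\ref{lm:gadget}(iii), this integer program has polynomial size.
By Lemma~\ref{lm:gadget}(i), the three added arcs leaving $v_{ij}$ are either all zero or all at their upper bounds, and both options are available.
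So the program is feasible if and only if the items can be packed.

Deleting $\infty$, the bins and the non-root vertices of the attached copies leaves a disjoint union of stars.
So a path that avoids $\infty$ has at most $4m+2$ edges outside the attached copies,
and at most $4m+2+6n$ edges in total by Lemma~\ref{lm:gadget}(ii).
By~\eqref{eq:network}, we can set $k=12m+18n+12$.
Using the inequality $ab^{18/19}\le a^{19}+b$ for positive reals, we get
\[2^{k/19}\le 2^{m+1}(2+2\log_2 s)^{18/19}\le 2^{19(m+1)}+2+2\log_2 s.\]
Hence $2^{2^{k/19}}\le 2^{2^{19(m+1)}}\cdot 4s^2$.
An algorithm with the stated running time would thus be a fixed parameter algorithm for unary bin packing.
\end{proof}

\section{Concluding remarks}
\label{sec:concl}

We first return to the example from~\cite[Section 7]{BKKPS}.
The graph $G_1$ consists of two parallel edges between vertices $r_1$ and $b_1$.
The graph $G_n$ consists of a cycle of length $2n$ with antipodal vertices $r_n$ and $b_n$, and of $n$ copies of $G_{n-1}$.
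In each copy, $r_{n-1}$ is joined by an edge to $r_n$ and $b_{n-1}$ is joined by an edge to $b_n$.
All cycles of $G_n$ have length at most $4n$, and
it is claimed there that the graphic matroid of $G_n$ has contraction-depth at least $\binom n2$.
The argument finds an intact copy of $G_{n-1}$ after $n-1$ contractions and applies induction to it.
This step is not valid, because contraction-depth can increase when elements are deleted.

In fact, the contraction-depth is less than $3n$.
Let $d_n$ be the contraction-depth after identifying $r_n$ with $b_n$, so that $d_1=1$.
For $n\ge 2$, the blocks of the resulting graph are two cycles of length $n$ and
the copies of $G_{n-1}$, each with its two connecting edges.
Contracting these two edges identifies $r_{n-1}$ with $b_{n-1}$.
So $d_n\le\max\{n,d_{n-1}+2\}$, which gives $d_n\le 2n-1$.
In $G_n$ itself, we can identify $r_n$ with $b_n$ by contracting one half of the cycle, at an additional cost of $n$.
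None of the theorems of~\cite{BKKPS} depends on this example.

We have not determined the best constants in Theorems~\ref{thm:main} and~\ref{thm:cd}.
For contraction-depth, the best constant lies between $2$ and $4$.
To see this, let $M$ be the dual of the binary projective geometry of rank $d\ge 2$;
all circuits of $M$ have $k=2^{d-1}$ elements.
Contractions in $M$ correspond to deletions in the geometry.
After each deletion, follow a component of the largest rank.
The abandoned components are skew and each has rank at most $d/2$,
so they contain at most $2(2^{d/2}-1)$ elements in total.
All the other elements but one are eventually deleted.
Hence $\cd(M)\ge 2^d-2^{d/2+1}=2k-O(\sqrt k)$.

\begin{problem}
Is $\cd(M)\le 2k$ for every matroid $M$ whose circuits have at most $k$ elements?
Is the contraction$^*$-depth of such a matroid at most $k$?
\end{problem}

Finally, our proof of Theorem~\ref{thm:cd} uses a largest circuit and an optimal bouquet, and so it is not efficient.
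A matrix with the dual tree-depth given by Theorem~\ref{thm:tdD}, and with entry complexity bounded by a function of $c_1(A)$,
can be found by the fixed parameter algorithm from~\cite[Corollary 14]{BKKPS}.

\begin{problem}
Can a matrix row-equivalent to $A$ with dual tree-depth $O(c_1(A))$ be found in polynomial time?
\end{problem}

\end{document}
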